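\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,centering]{geometry}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{label={\upshape(\arabic*)},topsep=.7ex,leftmargin=*}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{question}[thm]{Question}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbf A}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
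\newcommand{\inv}{\mathrm{inv}}
\newcommand{\bn}{\mathbf n}
\newcommand{\bfm}{\mathbf m}
\newcommand{\be}{\mathbf e}
\newcommand{\bu}{\mathbf u}

\begin{document}

\title[Failure of arithmetic purity]
{Failure of arithmetic purity with Brauer--Manin obstruction for projective varieties with dense rational points}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $c\geq 2$. We construct a smooth projective variety $X$ of dimension $c+2$ over $\QQ$ whose rational points are Zariski dense and are dense in $X(\A_\QQ)^{\Br(X)}$, together with a smooth closed subset $Z$ of codimension $c$, such that $X\setminus Z$ fails strong approximation with Brauer--Manin obstruction off every finite set of places. Every smooth projective birational model of $X$ contains such a subset. We also show that removing a subset of codimension $c$ from a smooth projective variety over $\QQ$ can destroy the Zariski density of $S$-integral points for all $S$ at once.
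\end{abstract}

\maketitle

\section{Introduction}

Removing a proper closed subset from a smooth variety over a number field has no effect on weak approximation, but it can destroy strong approximation. A subset of codimension at least $2$ changes neither the regular functions, nor the fundamental group, nor the Brauer group. This led Wittenberg to the following question of arithmetic purity in \cite[Question 2.11]{Wit18}.

\begin{question}\label{question}
Suppose that a smooth variety $X$ over a number field satisfies strong approximation off a finite set of places $S$. Does $X\setminus Z$ have the same property whenever $Z\subset X$ is closed of codimension at least $2$?
\end{question}

The same question can be asked with Brauer--Manin obstruction. In one form or the other, purity was proved for affine spaces by Cao and Xu in \cite{CX18} and by Wei in \cite{Wei21}, and for large classes of simply connected groups by Cao, Liang and Xu in \cite{CLX19} and by Cao and Huang in \cite{CH20}. For proper varieties one can take $S=\varnothing$. Following the work of Chen \cite{Che24}, Wei, Xu and Zhu proved in \cite{WXZ26} that purity with Brauer--Manin obstruction holds off $\varnothing$ for all smooth toric varieties with constant global sections, and Wang extended this to certain quotients of linear representations in \cite{Wan26}. Zhang treated complete intersections of large dimension in \cite{Zha26a}. In \cite{Zha26b}, Zhang showed that weak approximation with Brauer--Manin obstruction implies purity for smooth cubic hypersurfaces and for del Pezzo surfaces of degree $2$, $3$ and $4$.

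That implication does not hold for all smooth projective varieties. Counterexamples were given in \cite{CLX19} and by Liang in \cite{Lia20}. They are products of abelian varieties with a factor of Mordell--Weil rank zero, so all their rational points lie in a proper closed subset. It is natural to hope that the implication becomes true once the rational points are Zariski dense. The main result of this paper is that it remains false, however large $S$ and the codimension are, and whichever birational model is chosen.

\begin{thm}\label{main}
For every integer $c\geq 2$, there are a smooth projective variety $X$ of dimension $c+2$ over $\QQ$ and a smooth closed subset $Z\subset X$ of pure codimension $c$ such that the following properties hold for $U=X\setminus Z$.
\begin{enumerate}
\item The set $X(\QQ)$ is Zariski dense in $X$ and is dense in $X(\A_\QQ)^{\Br(X)}$.
\item For some finite set $S_1$, the $S_1$-integral points of a model of $U$ are Zariski dense.
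\item For every finite set $S$ of places, $U$ does not satisfy strong approximation with Brauer--Manin obstruction off $S$. The same is true with the \'etale Brauer--Manin obstruction.
\end{enumerate}
Moreover, every smooth projective variety birational to $X$ has these properties for a suitable $Z$.
\end{thm}

The varieties are explicit. For $c=2$, let $E$ be the elliptic curve $\eta^2+\eta=\xi^3-\xi$ and put $h=(2\eta+1)/(\xi^2+1)$. Then $X$ is any smooth projective model of the fourfold
$$ y^2+z^2=t\,\bigl(t^2+17\,h(a_1)^2+17\,h(a_2)^4\bigr),\qquad (a_1,a_2)\in E\times E, $$
and $Z$ is the inverse image of a finite set of torsion points of $E\times E$. The group $E(\QQ)$ is generated by a point $P$, so a rational point of $X$ lies over some $(n_1P,n_2P)$. For points in a suitable adelic open set, Hilbert reciprocity for the ramified class $(-1,t)$ forces $\gcd(n_1,n_2)$ to be large. This does no harm to approximation on $X$, because it is compatible with all congruence conditions. But it forces the point to meet $Z$ modulo some prime.

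Three ideas are borrowed. Families of Ch\^atelet surfaces over a base with known rational points go back to Poonen \cite{Poo10}. Using Hilbert reciprocity to force the existence of a prime with prescribed properties comes from the work of Koenigsmann \cite{Koe16} and Daans \cite{Daa21} on definability. Reading the divisibility of $n$ from the primes dividing the denominator of $nP$ is a standard device in the study of Hilbert's tenth problem.

A second motivation is the puncturing problem of Hassett and Tschinkel in \cite[\S2]{HT01}, which asks whether potential density of rational points on $X$ implies potential density of integral points on $X\setminus Z$. Over a fixed number field the answer is negative, even for smooth $X$.

\begin{thm}\label{second}
For every integer $c\geq 2$, there are a smooth projective variety $X$ over $\QQ$ with $X(\QQ)$ Zariski dense and a smooth closed subset $Z\subset X$ of pure codimension $c$ such that, for every finite set $S$ and every model of $X\setminus Z$, the $S$-integral points are not Zariski dense.
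\end{thm}

Theorem \ref{second} is a short deduction from the recent preprint \cite{BB26} of Bhargava and Burungale, in the spirit of the consequences collected in \cite{KPV26}. The proof of Theorem \ref{main} does not use it.

These results have the following limits. The variety in Theorem \ref{main} dominates an abelian variety. Hence it does not satisfy weak approximation without obstruction, and its geometric Picard group is not finitely generated, as is assumed in \cite[Question 1.2]{CLX19}. We therefore do not settle that question or Question \ref{question} as stated. Theorem \ref{second} says nothing about extensions of the ground field.

We fix some notation. A variety is a separated and geometrically integral scheme of finite type over a field, and models are of finite type. We write $\A_\QQ$ for the adeles of $\QQ$, and $\A_\QQ^S$ for the adeles without the components in $S$. For a smooth variety $U$ over $\QQ$, put
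$$ U(\A_\QQ)^{\Br(U)}=\Bigl\{(x_v)_v\in U(\A_\QQ):\ \sum_v\inv_v\,\beta(x_v)=0\ \text{ for all }\beta\in\Br(U)\Bigr\}. $$
We say that $U$ satisfies strong approximation with Brauer--Manin obstruction off $S$ if $U(\QQ)$ is dense in the image of this set in $U(\A_\QQ^S)$. Replacing it by the \'etale Brauer--Manin set (see \cite{Poo10}) gives the notion used at the end of Theorem \ref{main} (3). The $p$-adic valuation is denoted by $v_p$.

\section{Some results for an elliptic curve and for Ch\^atelet surfaces}

This section collects the facts about the base and the fibres which are used in the proof of Theorem \ref{main}. Let
$$ E:\ \eta^2+\eta=\xi^3-\xi,\qquad P=(0,0). $$
The curve $E$ has good reduction outside $37$. For a prime $p\neq 37$, let $r_p$ be the order of $P$ in $E(\FF_p)$. Since $2P=(1,0)$ has integral coordinates, we always have $r_p>2$. We use the following known results.

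\begin{enumerate}[label={\upshape(E\arabic*)}]
\item\label{E1} The group $E(\QQ)$ is infinite cyclic with generator $P$, and $E$ has analytic rank one (curve 37A in \cite{Cre97}). Hence its Tate--Shafarevich group is finite by \cite{Kol90}.
\item\label{E2} For every prime $\ell$, the map $\Gal(\overline\QQ/\QQ)\to \mathrm{Aut}(E[\ell])\cong\GL_2(\FF_\ell)$ is surjective by \cite[5.5.6]{Ser72}.
\item\label{E3} For every finite set $T$ of places containing $37$, every sufficiently large integer is equal to $r_p$ for some prime $p\notin T$. This follows from \cite[Proposition 10]{Sil88}, since the primes in $T$ account for only finitely many values.
\end{enumerate}

\begin{lem}\label{closure}
The closure of $E(\QQ)$ in $E(\A_\QQ)$ is $E(\A_\QQ)^{\Br(E)}$. For every finite set $\Sigma$ of places, the closure of $E(\QQ)$ in $\prod_{v\in\Sigma}E(\QQ_v)$ is open.
\end{lem}

\begin{proof}
For every even $M>0$, the multiples of $MP$ are dense in the identity component $E(\RR)^0$. If $M$ is sufficiently divisible, they also lie in any given open subgroup of $\prod_pE(\QQ_p)$. Therefore the closure of $E(\QQ)$ in $E(\A_\QQ)$ contains $E(\RR)^0$. Since the Tate--Shafarevich group is finite, $E(\QQ)$ is dense in $E(\A_\QQ)^{\Br(E)}$ modulo $E(\RR)^0$ by the Cassels--Tate exact sequence (see \cite{Wan96}). The first assertion follows.

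For each prime $p\in\Sigma$, choose an open subgroup $H_p\cong\ZZ_p$ of $E(\QQ_p)$. Some $mP$ with $m>0$ lies in all of them. By the Chinese remainder theorem, the multiples of $mP$ are dense in the open subgroup $\prod_p\ZZ_p\cdot mP$ of $\prod_pH_p$. As the closure also contains $E(\RR)^0$, we get the second assertion.
\end{proof}

\begin{lem}\label{primes}
For every integer $M>0$, there is a prime $p\nmid M$ such that $p\equiv 3 \bmod 4$, the number $-17$ is a square in $\ZZ_p^\times$, and $r_p$ is prime to $M$.
\end{lem}

\begin{proof}
Let $M'$ be the product of the primes $\ell\geq5$ dividing $M$. Put
$$ L=\QQ(\sqrt{-1},\sqrt{17},E[6])\qquad\text{and}\qquad G=\Gal(L(E[M'])/\QQ). $$
Let $H$ be the last term of the derived series of $G$. Since $L/\QQ$ is solvable, $H$ fixes $L$ and embeds in $\prod_{\ell\mid M'}\GL_2(\FF_\ell)$. By \ref{E2}, its image in each factor is $\SL_2(\FF_\ell)$. The only simple quotient of $\SL_2(\FF_\ell)$ is $\mathrm{PSL}_2(\FF_\ell)$, and these groups are pairwise non-isomorphic. Goursat's lemma then gives $H=\prod_{\ell\mid M'}\SL_2(\FF_\ell)$.

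The prime $11$ is unramified in $L$, neither $-1$ nor $17$ is a square modulo $11$, and $\#E(\FF_{11})=17$. Choose $\sigma\in G$ whose restriction to $L$ is a Frobenius element at $11$. Then $\sigma$ changes the signs of $\sqrt{-1}$ and $\sqrt{17}$, and $1-\sigma$ is invertible on $E[6]$. Every coset of $\SL_2(\FF_\ell)$ in $\GL_2(\FF_\ell)$ contains a matrix without the eigenvalue $1$. After multiplying $\sigma$ by an element of $H$, we may thus assume that $1-\sigma$ is invertible on $E[6M']$.

By the Chebotarev density theorem, there is a prime $p\nmid 6\cdot17\cdot37\cdot M$ with Frobenius element $\sigma$. Then $-1$ and $17$ are non-squares modulo $p$, and $\#E(\FF_p)$ is prime to $M$. This prime has the required properties.
\end{proof}

For a nonzero element $q$ of a field of characteristic $0$, let $V_q$ be the Ch\^atelet surface
$$ y^2+z^2=t(t^2+17q), $$
that is, the usual smooth projective conic bundle over $\PP^1$ containing this affine surface. It has the rational point $(t,y,z)=(0,0,0)$. The quaternion classes
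$$ \alpha=(-1,\,t)=(-1,\,t^2+17q)=(-1,\,1+17q/t^2) $$
agree over its function field. At every point of $V_q$, one of the three second entries is a unit. Hence $\alpha\in\Br(V_q)$.

\begin{lem}\label{global}
If $q\in\QQ$ is positive, then $V_q(\QQ)$ is dense in the set of $(x_v)_v\in V_q(\A_\QQ)$ with $\sum_v\inv_v\,\alpha(x_v)=0$. In particular, $V_q(\QQ)$ is Zariski dense in $V_q$.
\end{lem}

\begin{proof}
The singular fibres of the conic bundle lie over $t=0$, over $t=\infty$ and over the quadratic point $t^2+17q=0$. Every element of $\Br(V_q)$ comes from an element of $\Br(\QQ(t))$ which is unramified outside these three points, and whose residue at each of them is the class of $1$ or $-1$ (see \cite[\S7.1]{Sko01}). By Faddeev's reciprocity law, the residues at $0$ and $\infty$ are equal. Modulo $\Br(\QQ)$, such an element is therefore a combination of $(-1,t)$ and $(-1,t^2+17q)$. So $\alpha$ generates $\Br(V_q)/\Br(\QQ)$.

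The rational points of a Ch\^atelet surface are dense in its Brauer--Manin set by \cite[Theorem B]{CSS87}. This gives the first assertion. The second follows because the Brauer--Manin set of $V_q$ is open and non-empty.
\end{proof}

\begin{lem}\label{local}
Let $v$ be a place of $\QQ$ and $q\in\QQ_v^\times$.
\begin{enumerate}
\item If $-1$ or $17q$ is a square in $\QQ_v$, then $\alpha$ vanishes on $V_q(\QQ_v)$.
\item If $v=p\equiv3\bmod4$ and $q\in\ZZ_p^\times$, then $\alpha$ vanishes on $V_q(\QQ_p)$.
\item If $v=p\equiv3\bmod4$ and $-17q=s^2$ with $s\in\QQ_p$ of odd valuation, then $\inv_p\,\alpha$ takes both values $0$ and $1/2$ on $V_q(\QQ_p)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The first case is clear. In the second case, $t^2+17q$ is a sum of two squares.

(2) For $p\equiv 3\bmod 4$ and $w\in\QQ_p^\times$, the class $(-1,w)$ is trivial if and only if $v_p(w)$ is even. By continuity, it suffices to consider points of the affine surface with $t(t^2+17q)\neq0$. If $v_p(t)=0$, then $(-1,t)$ is trivial. Otherwise $v_p(t^2+17q)$ is $0$ or $2v_p(t)$, and $(-1,t^2+17q)$ is trivial.

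(3) At $(t,y,z)=(s,0,0)$ the value of $\alpha$ is $(-1,s)\neq0$. At $(0,0,0)$ it is $(-1,-s^2)=0$.
\end{proof}

From now on we fix $c\geq2$ and put $A=E^c$. For $\bn=(n_1,\dots,n_c)\in\ZZ^c$ and a point $Q$ of $E$, write $\bn Q=(n_1Q,\dots,n_cQ)$ and $\gcd(\bn)=\gcd(n_1,\dots,n_c)$. Let $\be=(1,0,\dots,0)$.

\begin{definition}
Let $h=(2\eta+1)/(\xi^2+1)\in\QQ(E)$. Define rational functions of $(a_1,\dots,a_c)\in A$ by
$$ q_c=h(a_c)^2,\qquad q_j=h(a_j)^2+q_{j+1}^2\quad(1\leq j<c),\qquad q=q_1. $$
\end{definition}

The function $h$ vanishes at the origin $O$, and its poles lie over $\xi=\pm\sqrt{-1}$. Hence $q$ is defined and non-negative on $A(\QQ)$. We have $q(m\be P)=h(mP)^2$ for $m\in\ZZ$, and in particular $q(\be P)=1$. For an integer $d>0$, put
$$ B(d)=\{\,p\text{ prime}:\ p\equiv3\bmod4\ \text{ and }\ r_p\mid 2d\,\}. $$
This set is finite because $2dP\neq O$.

\begin{prop}\label{key}
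The surfaces $V_{q(\bn P)}$ have the following properties.
\begin{enumerate}
\item There is an even integer $M_0>0$ such that, whenever $\bn\equiv\be\bmod M_0$, we have $q(\bn P)>0$ and $\alpha$ vanishes on $V_{q(\bn P)}(\QQ_v)$ for every place $v\notin B(\gcd(\bn))$.
\item For every integer $M>0$, there are a prime $p_0\nmid M$, an integer $N>0$ prime to $M$ and an integer $m$ such that, whenever $\bn\equiv m\be\bmod N$, we have $q(\bn P)>0$ and $\inv_{p_0}\alpha$ takes both values on $V_{q(\bn P)}(\QQ_{p_0})$.
\end{enumerate}
\end{prop}

\begin{proof}
We first compute valuations of $h$. Let $p\equiv3\bmod4$ and let $Q=(\xi,\eta)\in E(\QQ_p)$. Note that $p\neq 37$. If $\xi\in\ZZ_p$, then $\xi^2+1$ is a unit and $v_p(h(Q))=v_p(2\eta+1)\geq0$. This is positive exactly when the reduction of $Q$ has order $2$. If $\xi\notin\ZZ_p$, then $v_p(\xi)=-2i$ and $v_p(\eta)=-3i$, where $i\geq1$ is the level of $Q$ in the filtration of the formal group. In this case $v_p(h(Q))=i$. Thus $h(Q)\in\ZZ_p$ for all $Q\in E(\QQ_p)$, and
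\begin{equation}\label{hzero}
v_p(h(Q))>0\quad\Longleftrightarrow\quad 2Q\equiv O\bmod p .
\end{equation}
Since $p$ is odd, multiplication by $p$ raises the level by exactly one. Hence
\begin{equation}\label{level}
v_p(h(pQ))=v_p(h(Q))+1\qquad\text{if } Q\neq O \text{ and } Q\equiv O\bmod p .
\end{equation}

(1) The group $E(\QQ_2)$ is profinite and $q(\be P)=1$. So there is an even $M_0>0$ such that $q(\bn P)\in1+8\ZZ_2$ for all $\bn\equiv\be\bmod M_0$. For such $\bn$, the number $17q(\bn P)$ is a nonzero square in $\QQ_2$ and in $\RR$. Lemma \ref{local} (1) then covers $v=2$, $v=\infty$ and all primes $p\equiv1\bmod4$.

Let $p\equiv3\bmod4$ and suppose that $q(\bn P)\in\ZZ_p$ is not a unit. A sum of two squares of $p$-adic integers is divisible by $p$ only if both terms are. Applying this to $q_1,q_2,\dots$ in turn, we find $v_p(h(n_jP))>0$ for every $j$. By \eqref{hzero}, $r_p$ divides every $2n_j$, so $p\in B(\gcd(\bn))$. Lemma \ref{local} (2) therefore covers the remaining places.

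(2) Take $p_0$ from Lemma \ref{primes} and put $r=r_{p_0}$. By \eqref{level}, $v_{p_0}(h(mP))$ is odd for some $m\in\{r,rp_0\}$. Then
$$ -17q(m\be P)=-17\,h(mP)^2 $$
is the square of an element of $\QQ_{p_0}^\times$ of odd valuation. The same holds for $-17q(a)$ when $a$ is close enough to $m\be P$ in $A(\QQ_{p_0})$. Since $rp_0^iP$ tends to $O$ in $E(\QQ_{p_0})$, we can take $N=rp_0^i$ with $i$ large and apply Lemma \ref{local} (3).
\end{proof}

\section{Strong approximation for Ch\^atelet surface bundles}

In this section we construct $X$ and $Z$ and prove Theorem \ref{main}. Let $A^\circ\subset A$ be the open set where all $h(a_j)$ are finite and $q\neq0$. Let $Y\subset A^\circ\times\mathbb A^3$ be given by
$$ y^2+z^2=t\,(t^2+17q(a))\neq0 . $$
The morphism $Y\to A^\circ$ is smooth, and its fibre over $a$ is a dense open subset of $V_{q(a)}$. Thus $Y$ is a smooth variety of dimension $c+2$.

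Let $X$ be \emph{any} smooth projective variety birational to $Y$, and let $X^\circ$ be a common dense open subset. A rational map from a smooth variety to an abelian variety is a morphism, so we get a surjective morphism
$$ \pi:X\longrightarrow A . $$
It is smooth on $X^\circ$. The class $\alpha=(-1,t)\in\Br(X^\circ)$ restricts on each fibre $X_a^\circ\subset V_{q(a)}$ to the class studied above.

\begin{prop}\label{weak}
The closure of $X(\QQ)$ in $X(\A_\QQ)$ is equal to $X(\A_\QQ)^{\Br(X)}$. It is also equal to the inverse image of the closure of $A(\QQ)$ in $A(\A_\QQ)$.
\end{prop}

\begin{proof}
The closure of $X(\QQ)$ lies in $X(\A_\QQ)^{\Br(X)}$. By Lemma \ref{closure} and functoriality for the $c$ projections $X\to E$, the latter set maps into the closure of $A(\QQ)$. So let $(x_v)_v\in X(\A_\QQ)$ map into the closure of $A(\QQ)$. Let $\Sigma$ be a finite set of places containing $\infty$, and let $W_v\subset X(\QQ_v)$ be an open neighbourhood of $x_v$ for $v\in\Sigma$. We must find a rational point in $\prod_{v\in\Sigma}W_v$.

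The closure of $A(\QQ)$ in $\prod_{v\in\Sigma}A(\QQ_v)$ is open by Lemma \ref{closure}, and $X^\circ(\QQ_v)$ is dense in $X(\QQ_v)$. We can therefore move $(x_v)_{v\in\Sigma}$ into $X^\circ$ while keeping its image in that closure. Shrinking $W_v$, we assume $W_v\subset X^\circ(\QQ_v)$. Then $\pi(W_v)$ is open, and there is $\bfm\in\ZZ^c$ with $\bfm P\in\pi(W_v)$ for all $v\in\Sigma$.

Choose an even integer $M>0$, divisible by the primes in $\Sigma$, such that
$$ \bn\equiv\bfm\bmod M\quad\Longrightarrow\quad \bn P\in\pi(W_p)\ \text{ for all primes }p\in\Sigma . $$
Let $p_0$, $N$ and $m$ be given by Proposition \ref{key} (2). The solutions of
$$ \bn\equiv\bfm\bmod M,\qquad \bn\equiv m\be\bmod N $$
form a coset of $MN\ZZ^c$. Since $M$ is even, the corresponding points $\bn P$ form a dense subset of the connected component of $\bfm P$ in $A(\RR)$. We pick one of them, say $a$, in $\pi(W_\infty)$.

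For $v\in\Sigma$, the set $W_v\cap X_a^\circ(\QQ_v)$ is a non-empty open subset of $V_{q(a)}(\QQ_v)$. Choose $x'_v$ in it. For $v\notin\Sigma\cup\{p_0\}$, let $x'_v$ be the rational point $(0,0,0)$ of $V_{q(a)}$. Since $p_0\notin\Sigma$ and $\inv_{p_0}\alpha$ takes both values, we can choose $x'_{p_0}\in V_{q(a)}(\QQ_{p_0})$ such that $\sum_v\inv_v\,\alpha(x'_v)=0$. Lemma \ref{global} now gives a rational point of $X^\circ_a$ in $\prod_{v\in\Sigma}W_v$.
\end{proof}

Next we choose $Z$. Call $\bn\in\ZZ^c$ primitive if $\gcd(\bn)=1$. For a primitive $\bu\in\ZZ^c$ and a prime $\ell$, let
$$ F_{\bu,\ell}=\{\,\bu Q:\ Q\in E[\ell],\ Q\neq O\,\}\subset A . $$
This is a finite closed subset defined over $\QQ$. Let $\mathcal A$ be the abelian scheme over $\ZZ[1/37]$ extending $A$, and let $\mathcal F_{\bu,\ell}\subset\mathcal A[\ell]$ be the closure of $F_{\bu,\ell}$. For $p\nmid37\ell$, the $\ell$-torsion is finite \'etale at $p$. Hence $\mathcal F_{\bu,\ell}(\FF_p)$ contains $\bu Q$ for every $Q\in E(\FF_p)$ of order $\ell$.

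\begin{lem}\label{choice}
There are a primitive $\bu\in\ZZ^c$ and a prime $\ell\nmid M_0$ such that $Z=\pi^{-1}(F_{\bu,\ell})$ is smooth of pure codimension $c$ in $X$. For this $Z$, there is a finite set $S_1$ such that the $S_1$-integral points of a model of $X\setminus Z$ are Zariski dense.
\end{lem}

\begin{proof}
The points $\bn P$ with $\bn$ primitive are Zariski dense in $A$. Indeed, given $n_1\neq0$ and $n_2,\dots,n_{c-1}$, infinitely many $n_c$ make $\bn$ primitive. So their Zariski closure contains every $(n_1P,\dots,n_{c-1}P)\times E$ with $n_1\neq0$.

Let $A'\subset A$ be a dense open subset over which $\pi$ is smooth, and choose a primitive $\bu$ with $\bu P\in A'$. Then $\bu Q\in A'$ for all but finitely many $Q\in E(\overline\QQ)$. Hence $F_{\bu,\ell}\subset A'$ for every large $\ell$. This proves the first assertion.

Extend $\pi$ to a projective morphism $\mathcal X\to\mathcal A$ over $\ZZ[1/37]$, and let $\mathcal U$ be the complement of the inverse image of $\mathcal F_{\bu,\ell}$. If $\bn$ is primitive and $\bn P$ meets $\mathcal F_{\bu,\ell}$ modulo $p$, then $\ell P\equiv O\bmod p$. Let $S_1$ consist of $\infty$, $37$ and the finitely many primes satisfying this congruence. Then every rational point of $X$ over $\bn P$ with $\bn$ primitive is an $S_1$-integral point of $\mathcal U$. These points are Zariski dense, by the first paragraph and by Lemma \ref{global} applied to the fibres over $\pi(X^\circ)$.
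\end{proof}

We fix such $\bu$, $\ell$ and $Z$, and put $U=X\setminus Z$. Theorem \ref{main} will be deduced from the following more precise statement.

\begin{thm}\label{precise}
For every finite set $S$ of places, there is a point $(x_v)_v\in U(\A_\QQ)$ which lies in the closure of $X(\QQ)$ in $X(\A_\QQ)$, but whose image in $U(\A_\QQ^S)$ has a neighbourhood containing no point of $U(\QQ)$.
\end{thm}

\begin{proof}
The statement becomes stronger when $S$ grows, so we assume that $S$ contains $\infty$, $2$, $37$ and $\ell$.

\smallskip
\emph{The adelic point.} Let $M>0$ be divisible by $M_0$, by every prime in $S$, and by $r_p$ for every prime $p\in S\setminus\{37\}$. Let $M'$ be the prime-to-$\ell$ part of $M$. It is divisible by $M_0$. Take $p_0$, $N$ and $m$ from Proposition \ref{key} (2) for this $M$, and choose $\bfm\in\ZZ^c$ with
\begin{equation}\label{congruences}
\bfm\equiv\be\bmod M',\qquad \bfm\equiv\bu\bmod\ell,\qquad \bfm\equiv m\be\bmod N .
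\end{equation}
The solutions give a Zariski dense set of points $\bfm P$ in $A$. We may therefore assume that $b=\bfm P$ lies in $\pi(X^\circ)$.

Put $g=\gcd(\bfm)$ and $B=B(g)$. By \eqref{congruences}, $g$ is prime to $M$. A prime $p\in B\cap S$ would then satisfy $r_p\mid2$, which is impossible. Hence $B\cap S=\varnothing$.

By Proposition \ref{key} (1), $\alpha$ vanishes on $V_{q(b)}(\QQ_v)$ for all $v\notin B$. At $p_0$ it takes both values, so $p_0\in B$. For each $v$, the set $X_b^\circ(\QQ_v)$ is dense in the non-empty set $V_{q(b)}(\QQ_v)$. We can thus choose $x_v\in X_b^\circ(\QQ_v)$ for all $v$ such that
\begin{equation}\label{half}
\sum_{p\in B}\inv_p\,\alpha(x_p)=\tfrac12 .
\end{equation}
The fibre $X_b$ is projective, and it lies in $U$ because $b$ is not torsion. So $(x_v)_v\in U(\A_\QQ)$. This point lies over $b\in A(\QQ)$, hence in the closure of $X(\QQ)$ by Proposition \ref{weak}.

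\smallskip
\emph{The neighbourhood.} Let $T\supset S$ be a finite set such that $\ell b\not\equiv 0\bmod p$ for all $p\notin T$. By \ref{E3}, there is $D\geq1$ such that for every $d>D$ we have $r_p=\ell d$ for some $p\notin T$. By \ref{E3} again, there is a prime $p_1\notin S$ such that $r_{p_1}$ is divisible by $gM\cdot D!$. Let $\Omega$ be the set of $(x'_p)_{p\notin S}\in U(\A_\QQ^S)$ satisfying the following conditions.
\begin{enumerate}[label={\upshape(\alph*)}]
\item For $p\in B$, we have $x'_p\in X^\circ(\QQ_p)$ and $\alpha(x'_p)=\alpha(x_p)$.
\item We have $\pi(x'_{p_1})\equiv b\bmod p_1$.
\item For $p\notin T$, the reduction of $\pi(x'_p)$ modulo $p$ does not lie in $\mathcal F_{\bu,\ell}$.
\end{enumerate}
Conditions (a) and (b) are open conditions at finitely many places. Condition (c) is open because $\pi:U\to A\setminus F_{\bu,\ell}$ is continuous on adelic points. So $\Omega$ is an open neighbourhood of $(x_p)_{p\notin S}$.

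\smallskip
\emph{The contradiction.} Suppose that $x'\in U(\QQ)\cap\Omega$. By \ref{E1}, we can write $\pi(x')=\bn P$. Condition (b) gives
\begin{equation}\label{close}
\bn\equiv\bfm\bmod gM\cdot D! .
\end{equation}
In particular $\bn\equiv\bu\not\equiv0\bmod\ell$. So $d=\gcd(\bn)$ is a positive integer prime to $\ell$. It is divisible by $g$, again by \eqref{close}.

Assume that $d>D$, and take $p\notin T$ with $r_p=\ell d$. The reduction $Q$ of $dP$ has order $\ell$. If $d'$ is an inverse of $d$ modulo $\ell$, then
$$ \pi(x')\equiv(\bn/d)\,Q=\bu\,(d'Q)\bmod p . $$
This point lies in $\mathcal F_{\bu,\ell}(\FF_p)$, contrary to (c). Therefore $d\leq D$. Now \eqref{close} shows that $d$ divides every coordinate of $\bfm$, so $d=g$.

Since $\bn\equiv\be\bmod M_0$ and $\gcd(\bn)=g$, Proposition \ref{key} (1) gives $\inv_v\,\alpha(x')=0$ for every $v\notin B$, including the places in $S$. Here $x'\in X^\circ(\QQ)$ by (a). Using (a) and \eqref{half}, we obtain
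$$ \sum_v\inv_v\,\alpha(x')=\sum_{p\in B}\inv_p\,\alpha(x_p)=\tfrac12 . $$
This contradicts Hilbert reciprocity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Properties (1) and (2) follow from Proposition \ref{weak} and Lemma \ref{choice}. For (3), let $(x_v)_v$ be the point given by Theorem \ref{precise}. It is orthogonal to $\Br(X)$, and $\Br(X)=\Br(U)$ by \cite[Theorem 3.7.6]{CS21}. So it lies in $U(\A_\QQ)^{\Br(U)}$, which proves the first part of (3).

Since $X$ is proper, its \'etale Brauer--Manin set is closed, and so contains $(x_v)_v$. By Zariski--Nagata purity, a torsor over $U$ under a finite $\QQ$-group extends to a torsor $X'\to X$. The point $(x_v)_v$ lifts to a point in the Brauer--Manin set of some twist $X''$ of $X'$. Put $U''=X''\times_XU$. The lift is an adelic point of $U''$ because $U''\to U$ is finite, and $\Br(U'')=\Br(X'')$. Hence $(x_v)_v$ lies in the \'etale Brauer--Manin set of $U$. This proves the second part of (3).

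The last assertion holds because $X$ was an arbitrary smooth projective model of $Y$.
\end{proof}

\section{Zariski density for punctured varieties}

In this section we prove Theorem \ref{second}. Bhargava and Burungale prove in \cite{BB26} that $\ZZ$ is Diophantine in $\QQ$. That is, $\ZZ$ is the image of the rational points of an affine $\QQ$-scheme of finite type under a morphism to $\mathbb A^1$. Together with the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Mat70}, this shows that every recursively enumerable subset of $\ZZ^c$ is Diophantine in $\QQ^c$.

\begin{proof}[Proof of Theorem \ref{second}]
Fix computable enumerations $z_1,z_2,\dots$ of $\ZZ^c$ and $f_1,f_2,\dots$ of the nonzero polynomials in $c$ variables over $\ZZ$. For $j\geq1$, let $p_{1,j},\dots,p_{j,j}$ be the first $j$ primes larger than $j$. Let $w_j$ be the first point of $\ZZ^c$ such that
$$ w_j\equiv z_i\bmod p_{i,j}\quad\text{and}\quad f_i(w_j)\neq0\qquad\text{for }1\leq i\leq j . $$
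It exists by the Chinese remainder theorem, since a residue class in $\ZZ^c$ is Zariski dense. The set $W=\{w_j:j\geq1\}$ is recursively enumerable and infinite. Every infinite subset of $W$ is Zariski dense in $\mathbb A^c$.

There are an affine $\QQ$-scheme $Y$ of finite type and a morphism $\varphi:Y\to\mathbb A^c$ with $\varphi(Y(\QQ))=W$. Among the irreducible components of the reduced Zariski closure of $Y(\QQ)$, choose one, say $Y'$, such that $\varphi(Y'(\QQ))$ is infinite. Then $Y'$ has Zariski dense rational points, so it is geometrically integral, and it dominates $\mathbb A^c$. By resolution of singularities, a dense open subset $Y^\circ$ of $Y'$ is open in a smooth projective variety $X$ on which $\varphi$ extends to a surjective morphism $\varphi:X\to\PP^c$. The set $X(\QQ)$ is Zariski dense. By generic smoothness, there is an $i$ such that $Z=\varphi^{-1}(z_i)$ is smooth of pure codimension $c$.

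Let $S$ be a finite set of places and let $\mathcal U$ be a model of $X\setminus Z$ over the $S$-integers. After enlarging $S$, the morphism $\varphi$ extends to a morphism from $\mathcal U$ to the complement of the section $z_i$ in $\PP^c$. An $S$-integral point of $\mathcal U$ which lies in $Y^\circ(\QQ)$ maps to some $w_j$. If $j\geq i$, then $w_j$ meets $z_i$ modulo $p_{i,j}$, so $p_{i,j}\in S$. Since $p_{i,j}>j$, only finitely many $j$ can occur. The $S$-integral points therefore lie in the union of $X\setminus Y^\circ$ and finitely many fibres of $\varphi$, which is a proper closed subset of $X$.
\end{proof}

\begin{thebibliography}{WXZ26}

\bibitem[BB26]{BB26} M. Bhargava and A. Burungale, \emph{A Diophantine definition of $\ZZ$ in $\QQ$}, arXiv:2611.16130, 2026.

\bibitem[CH20]{CH20} Y. Cao and Z. Huang, \emph{Arithmetic purity of strong approximation for semi-simple simply connected groups}, Compos. Math. \textbf{156} (2020), 2628--2649.

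\bibitem[CLX19]{CLX19} Y. Cao, Y. Liang and F. Xu, \emph{Arithmetic purity of strong approximation for homogeneous spaces}, J. Math. Pures Appl. \textbf{132} (2019), 334--368.

\bibitem[CX18]{CX18} Y. Cao and F. Xu, \emph{Strong approximation with Brauer--Manin obstruction for toric varieties}, Ann. Inst. Fourier \textbf{68} (2018), 1879--1908.

\bibitem[Che24]{Che24} S. Chen, \emph{Arithmetic purity of strong approximation for complete toric varieties}, Math. Z. \textbf{306} (2024), Paper No. 23.

\bibitem[CSS87]{CSS87} J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc and P. Swinnerton-Dyer, \emph{Intersections of two quadrics and Ch\^atelet surfaces I, II}, J. Reine Angew. Math. \textbf{373} (1987), 37--107, and \textbf{374} (1987), 72--168.

\bibitem[CS21]{CS21} J.-L. Colliot-Th\'el\`ene and A. N. Skorobogatov, \emph{The Brauer--Grothendieck group}, Ergeb. Math. Grenzgeb. (3), vol. 71, Springer, 2021.

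\bibitem[Cre97]{Cre97} J. E. Cremona, \emph{Algorithms for modular elliptic curves}, second edition, Cambridge University Press, 1997.

\bibitem[Daa21]{Daa21} N. Daans, \emph{Universally defining finitely generated subrings of global fields}, Doc. Math. \textbf{26} (2021), 1851--1869.

\bibitem[HT01]{HT01} B. Hassett and Y. Tschinkel, \emph{Density of integral points on algebraic varieties}, in: Rational points on algebraic varieties, Progr. Math., vol. 199, Birkh\"auser, 2001, 169--197.

\bibitem[Koe16]{Koe16} J. Koenigsmann, \emph{Defining $\ZZ$ in $\QQ$}, Ann. of Math. (2) \textbf{183} (2016), 73--93.

\bibitem[Kol90]{Kol90} V. A. Kolyvagin, \emph{Euler systems}, in: The Grothendieck Festschrift, Vol. II, Progr. Math., vol. 87, Birkh\"auser, 1990, 435--483.

\bibitem[KPV26]{KPV26} A. Kozachinskiy, H. Pasten and X. Vidaux, \emph{Why should $\ZZ$ be Diophantine in $\QQ$?}, arXiv:2611.17124, 2026.

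\bibitem[Lia20]{Lia20} Y. Liang, \emph{Approximation forte sur un produit de vari\'et\'es ab\'eliennes \'epoint\'e en des points de torsion}, Proc. Amer. Math. Soc. \textbf{148} (2020).

\bibitem[Mat70]{Mat70} Yu. V. Matiyasevich, \emph{The Diophantineness of enumerable sets}, Dokl. Akad. Nauk SSSR \textbf{191} (1970), 279--282.

\bibitem[Poo10]{Poo10} B. Poonen, \emph{Insufficiency of the Brauer--Manin obstruction applied to \'etale covers}, Ann. of Math. (2) \textbf{171} (2010), 2157--2169.

\bibitem[Ser72]{Ser72} J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. \textbf{15} (1972), 259--331.

\bibitem[Sil88]{Sil88} J. H. Silverman, \emph{Wieferich's criterion and the $abc$-conjecture}, J. Number Theory \textbf{30} (1988), 226--237.

\bibitem[Sko01]{Sko01} A. N. Skorobogatov, \emph{Torsors and rational points}, Cambridge Tracts in Math., vol. 144, Cambridge University Press, 2001.

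\bibitem[Wan96]{Wan96} L. Wang, \emph{Brauer--Manin obstruction to weak approximation on abelian varieties}, Israel J. Math. \textbf{94} (1996), 189--200.

\bibitem[Wan26]{Wan26} Y. Wang, \emph{The linear positive torsor presentation and arithmetic purity of strong approximation}, arXiv:2610.21762, 2026.

\bibitem[Wei21]{Wei21} D. Wei, \emph{Strong approximation for a toric variety}, Acta Math. Sin. (Engl. Ser.) \textbf{37} (2021), 95--103.

\bibitem[WXZ26]{WXZ26} D. Wei, F. Xu and Y. Zhu, \emph{Arithmetic purity of strong approximation for toric varieties with constant global sections}, arXiv:2608.28204, 2026.

\bibitem[Wit18]{Wit18} O. Wittenberg, \emph{Rational points and zero-cycles on rationally connected varieties over number fields}, in: Algebraic geometry: Salt Lake City 2015, Proc. Sympos. Pure Math., vol. 97.2, Amer. Math. Soc., 2018, 597--635.

\bibitem[Zha26a]{Zha26a} C. Zhang, \emph{Arithmetic purity of strong approximation for complete intersections of large dimension}, arXiv:2608.27027, 2026.

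\bibitem[Zha26b]{Zha26b} C. Zhang, \emph{Arithmetic purity of strong approximation for certain del Pezzo varieties}, arXiv:2612.19883, 2026.

\end{thebibliography}

\end{document}
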